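\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,top=3cm,right=3cm]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\Q}{\mathbb Q}
\newcommand{\C}{\mathbb C}
\newcommand{\bP}{\mathbb P}
\newcommand{\bE}{\mathbb E}
\newcommand{\fh}{\mathfrak h}
\newcommand{\Mbar}{\overline{\mathcal M}}
\newcommand{\Hbar}{\overline{\mathcal H}}
\newcommand{\trop}{\mathtt{trop}}
\newcommand{\Tev}{\mathsf{Tev}}
\newcommand{\fs}{\mathsf{f_s}}
\newcommand{\ft}{\mathsf{f_t}}
\newcommand{\Fs}{\mathsf{F_s}}
\newcommand{\Ft}{\mathsf{F_t}}
\newcommand{\br}{\mathrm{br}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Aut}{Aut}
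\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\CT}{CT}
\DeclareMathOperator{\cl}{cl}

\title{Tropical Tevelev degrees for arbitrary Hurwitz data}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We define tropical Tevelev degrees for arbitrary Hurwitz data, show that they equal the algebraic degrees, and compute all of them by one residue formula. There is no restriction on the genus, the degree, or the ramification profiles, whether these lie over fixed or moving branch points. More generally, we find the class of the locus of branch configurations of covers with a fixed general source. Among the consequences is a closed formula that contains both Tevelev's $2^g$ and Hurwitz's count of rational functions.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Statement of results}
Cavalieri and Dawson \cite{CD} attach a degree to the space of simply branched tropical covers of genus $g$ and degree $g+1$ with $g+3$ marks. They show that it matches the algebraic Tevelev degree and that it equals $2^g$. We extend both statements to all Hurwitz data. Any points of the special fibers may be marked, and branch points of any type may be fixed or left free to move.

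We work over $\C$. Fix $g,n\ge0$ with $2g-2+n>0$, and put
\[
k=3g-3+n.
\]
Fix a finite set $B$ with $|B|\ge3$, and for $1\le j\le n$ an element $b_j\in B$ and an integer $e_j\ge1$. \emph{Hurwitz data} $\fh$ consist of these choices and of partitions $\nu=(\nu_b)_{b\in B}$ such that the $\eta_b=\nu_b\cup(e_j:b_j=b)$ are partitions of one integer $d\geq 1$, with $\sum_b(d-\ell(\eta_b))=2d+2g-2$. They describe connected genus $g$ covers $C\to\bP^1$ with profile $\eta_b$ over distinct points $q_b$ and no other ramification, together with distinct marks $p_j$ of index $e_j$ over $q_{b_j}$. So $\nu$ lists the indices of the unmarked points.

Suppose that $B=M\sqcup K$ with $|K|=k$ and $m=|M|\ge3$. The \emph{Tevelev degree} $\Tev_{\fh,M}$ counts these covers when $(C,p_1,\dots,p_n)$ and $(q_b)_{b\in M}$ are fixed and general, and the labeled points $(q_b)_{b\in K}$ are free. The condition $|K|=k$ is the dimension constraint. The tropical analogue $\Tev^\trop_{\fh,M}$ is given in Definition \ref{def:trop}.

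\begin{theorem}\label{thm:corr}
For all $\fh$ and $M$, the degree $\Tev^\trop_{\fh,M}$ is well defined and equals $\Tev_{\fh,M}$.
\end{theorem}

Our main result computes these numbers from a family of series that depends only on the set $B$. Take variables $a_{b,r}$, for $b\in B$ and $r\ge1$, and give $a_{b,r}$ the \emph{weight} $r-1$. Let $R_0=\Q[a_{b,1}^{\pm1}:b\in B]$. We write $V[[a]]$ for the power series in the variables of positive weight with coefficients in $V$. For $I\subseteq B$ put $I^c=B\setminus I$ and $A_I=\prod_{b\in I}a_{b,1}$. The \emph{spectral series} are the unique $x_I(z)\in R_0[z^{\pm1}][[a]]$, for $I\subseteq B$, with the following properties.
\begin{itemize}
\item[(S1)] The weight zero part of $x_I$ is $A_Iz+A_{I^c}z^{-1}$, and $x_{I^c}(z)=x_I(1/z)$.
\item[(S2)] $x_\emptyset=z+O(z^{-1})$ and $x_{\{b\}}=\sum_{r\ge1}a_{b,r}z^r+O(z^{-1})$.
\item[(S3)] There are $P_b(y)\in R_0[y][[a]]$, with weight zero part $a_{b,1}^{-1}$, such that for all $I$
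\[
x_I\Big(z\prod_{b\in I}P_b\big(x_\emptyset(z)\big)\Big)=x_\emptyset(z).
\]
\end{itemize}
They are computed weight by weight by a linear recursion (Lemma \ref{lem:unique}).

For a rational function of $z$, let $\CT_0$ and $\CT_\infty$ be the constant terms of its expansions at $0$ and $\infty$, and let $\langle\,\cdot\,\rangle=\frac12(\CT_0+\CT_\infty)$. We apply these to power series in $a$ coefficientwise. With $D=z\,\partial/\partial z$ and $\partial_j=\partial/\partial a_{b_j,e_j}$, set
\begin{equation}\label{eq:Phi}
\Phi_I=\left\langle\frac{(D^2x_I)^g\ \partial_1x_I\cdots\partial_nx_I}{(Dx_I)^{k+1}}\right\rangle .
\end{equation}
Finally let $a^\nu=\prod_b\prod_{r\in\nu_b}a_{b,r}$.

\begin{theorem}\label{thm:main}
Summing over all $\nu$ that complete $g$, $B$ and the $(b_j,e_j)$ to Hurwitz data $\fh$,
\[
\sum_\nu\Tev^\trop_{\fh,M}\,a^\nu=\sum_{J\subseteq K}(-1)^{k-|J|}\Big((m-2)\,\Phi_J-\sum_{b\in M}\Phi_{J\cup\{b\}}\Big).
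\]
\end{theorem}

We deduce this from a statement about cycles. The configurations $(q_b)_{b\in B}$ of the covers with a fixed general source define a class $\tau_\fh\in H^{2k}(\Mbar_{0,B},\Q)$. For $2\le|I|\le|B|-2$, let $\iota_I$ be the inclusion of the boundary divisor $\Delta_I$ that separates $I$ from $I^c$. Let $\psi_I$ be the cotangent class at the node on the side of $I$, and put
\[
E_I=\iota_{I*}\sum_{i+j=k-1}\psi_{I^c}^i(-\psi_I)^j .
\]

\begin{theorem}\label{thm:class}
For all $g$, $B$ and $(b_j,e_j)$,
\[
(-1)^k\sum_\nu\tau_\fh\,a^\nu=\Phi_\emptyset\,\kappa_k-\sum_{b\in B}\Phi_{\{b\}}\,\psi_b^k+\frac12\sum_{2\le|I|\le|B|-2}\Phi_I\,E_I .
\]
\end{theorem}

The value $2^g$, and its generalizations in \cite{CPS,CL,Da}, use only the terms of the spectral series that are at most linear in the variables of positive weight (Section \ref{sec:known}). The next statement uses terms of every order.

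\begin{corollary}\label{cor:branch}
Let $n+s\ge3$ and $2d=n+s+g-1$, with $s\geq 0$. Consider degree $d$ maps from a general $(C,p_1,\dots,p_n)$ to $\bP^1$ that send the $p_j$ to given general points and are branched over $s$ further given general points. Their number is
\[
-s!\,[v^s]\ e^{dv^2}(1-v^2)\left\langle\frac{(z+z^{-1}-2v)^g}{z^n(1-v/z)^{k+1}}\left(\frac2{z-z^{-1}}+nz+\frac{(k+1)v}{1-v/z}\right)\right\rangle,
\]
where one expands in $v$ before applying $\langle\,\cdot\,\rangle$. For $n\ge g+2$ this equals
\[
2^g\,s!\,[v^s]\ \frac{(1+v)\,e^{dv^2}}{(1-v)^{2g-3+n}} .
\]
\end{corollary}

For $s=0$ the last expression is $2^g$. For $(g,n)=(0,3)$ it is $d^3$ times Hurwitz's number $(2d-2)!\,d^{d-3}/d!$.

\subsection{Context and connections}
The count $2^g$ is due to Tevelev \cite{Te}. Cela, Pandharipande and Schmitt \cite{CPS} recast it in terms of Hurwitz spaces and treated all degrees; see also \cite{FL}. Cela and Lian \cite{CL} allowed the marks to be ramified and to share fibers. The tropical theory begins with \cite{CD}, and Dawson \cite{Da} extended it to the settings of \cite{CPS} and \cite{CL}. In all of these counts, each unmarked ramification point is simple and is the only special point of a moving fiber. Theorem \ref{thm:main} removes this hypothesis.

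More complicated unmarked ramification has been studied for $m=3$, where the target imposes no condition. Farkas, Moschetti, Naranjo and Pirola \cite{FMNP} count covers with triple points, and Lian \cite{Li} treats one ramification point per fiber. Mueller \cite{Mu} poses the problem for arbitrary profiles and solves some families in genus one. Any single degree can in principle be found by the general algorithms for Hurwitz cycles; see \cite{FP} and also \cite{NSS}. Our contribution is a uniform formula, for every $m$, in which the genus enters only through two exponents.

Several of our tools have precedents. Equations similar to (S2) and (S3) occur in the large $N$ character expansions of \cite{KSW}. For $(g,n)=(0,3)$, Theorem \ref{thm:main} has the form of Krichever's residue formula for third derivatives \cite{Kr}. The class in Theorem \ref{thm:class} has the shape of Chiodo's formula \cite{Ch}. Section \ref{sec:loose} is close in spirit to the computation of weighted double Hurwitz numbers in \cite{BDKS}.

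\subsection{Philosophy and strategy}
In \cite{CD,Da} the degree is found by listing the tropical covers over one well-chosen point. For arbitrary profiles we know of no manageable list of this kind. We therefore work on the algebraic side and carry the answer back with Theorem \ref{thm:corr}. The result is a formula with signs, and it does not describe the individual tropical covers.

The class of a point of $\Mbar_{g,n}$ is $24^gg!\,\psi_1^k$. Its pullback to the Hurwitz space involves only targets with at most one node, that is, only the rays of the tropical Hurwitz space. The rays over $\Delta_I$ contribute a complicated count of genus $g$ covers. The main observation is that, as a function of $I$, this count is a multiple of $\Phi_I$ plus a polynomial of low degree in the indicator function of $I$. Such polynomials give relations in the cohomology of $\Mbar_{0,B}$, so only $\Phi_I$ survives.

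\section{Background}

\subsection{Algebraic Tevelev degrees}
Let $\Hbar_\fh$ be the normalization of the stack of admissible covers with data $\fh$. It is a smooth proper Deligne--Mumford stack of dimension $|B|-3$. It has a branch map $\br$ to $\Mbar_{0,B}$ and a stabilized source map $\fs$ to $\Mbar_{g,n}$. Let $\pi_M:\Mbar_{0,B}\to\Mbar_{0,M}$ be the forgetful map and $\ft=\pi_M\circ\br$. Writing $[\pt]$ for the top class of degree one, we have
\begin{equation}\label{eq:deftau}
\tau_\fh=\br_*\fs^*[\pt],\qquad \Tev_{\fh,M}=\deg(\fs\times\ft)=\int\tau_\fh\cdot\pi_M^*[\pt].
\end{equation}

For an admissible cover, let $r_{e'}$ be the index at a node $e'$ of the source. For a node $e$ of the target, let $N_e$ be the least common multiple of the indices above $e$. We use the following standard facts \cite{HM,ACV,CMR}.
\begin{itemize}
\item[(H1)] Each point of $\Hbar_\fh$ has local coordinates that include one function $\zeta_e$ for each node $e$ of the target. Up to units, $e$ has smoothing parameter $\zeta_e^{N_e}$, and a node $e'$ above it has smoothing parameter $\zeta_e^{N_e/r_{e'}}$.
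\item[(H2)] Weight the points of $\Hbar_\fh$ by the inverse orders of their automorphism groups. Those above a given admissible cover $f$ have total weight $\prod_{e'}r_{e'}\big/\big(|\Aut f|\prod_eN_e\big)$.
\item[(H3)] At a point over $q_b$, or a branch of a node, of index $r$, the cotangent class is $1/r$ times the cotangent class at its image.
\end{itemize}

\subsection{The spectral series}
Their existence is proved in Proposition \ref{prop:loose}. Here we prove uniqueness and record some formulas.

\begin{lemma}\label{lem:unique}
Conditions (S1)--(S3) have at most one solution. Given $x_\emptyset$, the series $P_b$ is determined by (S2) and (S3) for $I=\{b\}$. The same holds after setting some $a_{b,1}$ to $1$ and some monomials in the other variables to $0$.
\end{lemma}

\begin{proof}
Suppose that two solutions agree below weight $W\ge1$, and let $\delta$ denote their difference in weight $W$. Then (S3) gives
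\[
\delta x_I(z/A_I)+(z-A_B/z)\sum_{b\in I}a_{b,1}\,\delta P_b(z+A_B/z)=\delta x_\emptyset(z).
\]
For $I=\{b\}$, the first and last terms contain only negative powers of $z$. Hence $\delta P_b=0$. For $I=B$ we then get $\delta x_\emptyset(A_B/z)=\delta x_\emptyset(z)$, which forces $\delta x_\emptyset=0$. So every $\delta x_I$ vanishes.
\end{proof}

The same linear equations, with an inhomogeneous term coming from lower weights, compute the solution. We need two simple cases. First,
\begin{equation}\label{eq:P0}
P_b=a_{b,1}^{-1}\qquad\text{if $a_{b,r}=0$ for all $r\ge2$.}
\end{equation}
If moreover $a_{b,1}=1$, the spectral series reduce to those of $B\setminus\{b\}$.

Second, let $F_r$ be the polynomial with $F_r(x_\emptyset)=z^r+O(z^{-1})$. Fix $b$, set $a_{b,1}=1$, and work to first order in the $a_{b,r}$ with $r\ge2$. Then
\begin{equation}\label{eq:P1}
\log P_b=-\sum_{r\ge2}a_{b,r}\frac{F_r'(y)}r=-a_{b,2}\,y-a_{b,3}\big(y^2-[z^{-1}]x_\emptyset\big)-\cdots,
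\end{equation}
since this choice gives $x_{\{b\}}=x_\emptyset+\sum_{r\geq 2}a_{b,r}D(F_r(x_\emptyset))/r$, which satisfies (S2).

Each $x_I$ has a compositional inverse $z_I(y)\in R_0((y^{-1}))[[a]]$, and (S3) says that $z_I=z_\emptyset\prod_{b\in I}P_b$. Put $\xi_I=\log z_I$; only its derivatives will occur. A prime denotes $\partial/\partial y$, and $\Res$ denotes the coefficient of $y^{-1}$. At $z=z_I(y)$ the chain rule gives
\begin{equation}\label{eq:chain}
Dx_I=1/\xi_I',\qquad D^2x_I=-\xi_I''/(\xi_I')^3,\qquad\partial_jx_I=-\partial_j\xi_I/\xi_I' .
\end{equation}
Residues are invariant under substitution, so $\CT_\infty F=\Res F(z_I)\xi_I'$. Define $\Phi_I^\infty$ as in \eqref{eq:Phi}, with $\CT_\infty$ in place of $\langle\,\cdot\,\rangle$. Using (S1) and $g+n\equiv k+1\pmod 2$, we obtain
\begin{equation}\label{eq:Phiy}
\Phi_I^\infty=(-1)^{k+1}\Res\frac{(\xi_I'')^g\prod_j\partial_j\xi_I}{\xi_I'},\qquad
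\Phi_I=\tfrac12\big(\Phi_I^\infty+(-1)^{k+1}\Phi_{I^c}^\infty\big).
\end{equation}

\subsection{Tautological classes}
The first lemma is a well-known comparison formula.

\begin{lemma}\label{lem:psi}
Let $n\ge1$, and let $\pi:\Mbar_{g,n+n'}\to\Mbar_{g,n}$ be the forgetful map. For a nonempty set $S$ of forgotten points, let $\iota_S$ be the inclusion of the divisor where $S\cup\{1\}$ lies on a rational tail. Let $\star$ be the branch of the node on the tail and $\bullet$ the other branch. Then
\[
\pi^*\psi_1^k=\psi_1^k-\sum_S\iota_{S*}\sum_{i+j=k-1}\psi_\bullet^i(-\psi_\star)^j .
\]
\end{lemma}

\begin{proof}
Assume $k\geq1$ and add the forgotten points one at a time. When a point $u$ is added, a power $\psi^i$ with $i\ge1$ pulls back to $\psi^i$ minus the pushforward of $\psi^{i-1}$ along the corresponding section. For $\psi_1^k$ this produces the term $S=\{u\}$. The term $S$ pulls back to the terms $S$ and $S\cup\{u\}$ and two corrections, one from $\psi_\bullet$ and one from $\psi_\star$. Both corrections lie on the locus where $u$ is on a rational bridge at the node. They equal $\pm\sum_{i+j=k-2}\psi_\bullet^i(-\psi_\star)^j$ with opposite signs, and so cancel.
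\end{proof}

Let $I\mapsto F_I$ be a function on the subsets of $B$ with values in a $\Q$-vector space. It has \emph{degree at most $s$} if it is a polynomial of degree at most $s$ in the indicators of the conditions $b\in I$. Equivalently, it is a combination of the functions $(-1)^{|I\cap S|}$ with $|S|\le s$. We call $F$ \emph{symmetric} if $F_{I^c}=(-1)^{k+1}F_I$. For symmetric $F$ put
\[
\cl(F)=F_\emptyset\,\kappa_k-\sum_bF_{\{b\}}\psi_b^k+\frac12\sum_{2\le|I|\le|B|-2}F_IE_I .
\]
Here $\kappa_k$ is the pushforward of $\psi^{k+1}$ at an extra point.

\begin{lemma}\label{lem:cl}
Let $F$ be symmetric.
\begin{enumerate}
\item If $B=M\sqcup K$ with $|K|=k$ and $m\geq3$, then
\[
\int\cl(F)\cdot\pi_M^*[\pt]=\sum_{J\subseteq K}(-1)^{|J|}\Big((m-2)F_J-\sum_{b\in M}F_{J\cup\{b\}}\Big).
\]
\item If $F$ has degree at most $k+2$, then $\cl(F)=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) By the string and dilaton equations, the top power of $\psi_b$ has degree $1$ on a general fiber of $\pi_M$ if $b\in M$, and degree $m-2$ otherwise. Hence $\kappa_k$ also has degree $m-2$. The fiber misses $\Delta_I$ unless one side, say $I$, has at most one point of $M$. In that case $\pi_M|_{\Delta_I}$ factors through the moduli of the other side, so only the term $j=|I|-2$ of $E_I$ contributes. It gives $(-1)^{|I|}$ if $|I\cap M|=1$, and $(-1)^{|I|}(m-2)$ if $I\cap M=\emptyset$. Since $F_IE_I=F_{I^c}E_{I^c}$, the formula follows.

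(2) We first show that the integrals in (1) vanish. By symmetry we may take $F_I=(-1)^{|I\cap S|}$ with $|S|\le k+2$ and $|S|\equiv k+1\pmod2$. The sum over $J$ is zero unless $K\subseteq S$. In that case $|S\cap M|=1$, and the bracket is $\pm\big((m-2)-(m-2)\big)=0$.

This settles the cases $k=0$ and $|B|=k+3$, and the case $|B|<k+3$ is trivial. Otherwise we induct on $|B|$. The normal bundle of $\Delta_J$ has class $-\psi_J-\psi_{J^c}$, so $F_JE_J$ restricts on $\Delta_J$ to $-F_J\psi_{J^c}^k-F_{J^c}\psi_J^k$. The other boundary divisors miss $\Delta_J$ or meet it transversally, and $\kappa_k$ restricts to the sum of the classes $\kappa_k$ of the two factors. Therefore
\[
\iota_J^*\cl(F)=\cl(F')\otimes1+1\otimes\cl(F''),
\]
where $F'$ and $F''$ are obtained from $F$ by treating $J$, respectively $J^c$, as a single element. Both terms vanish by induction. Since $k<|B|-3$, the group $H_{2k}(\Mbar_{0,B},\Q)$ is spanned by strata contained in the boundary \cite{Ke}. Hence $\cl(F)=0$.
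\end{proof}

\section{Tropical Tevelev degrees and correspondence}

Let $\mathcal H^\trop_\fh$ be the space of tropical admissible covers $\Gamma\to T$ with data $\fh$; see \cite{CMR} or \cite[Section 2.2]{CD}. The ends of $T$ are labeled by $B$, and among the ends of $\Gamma$ only the $n$ marks are labeled. The cone $\sigma_\Theta$ of a combinatorial type $\Theta$ has integral coordinates $l_e/N_e$, where $l_e$ is the length of a compact edge $e$ of $T$. When $T$ is trivalent, the cone has weight
\[
w(\Theta)=\frac1{|\Aut\Theta|}\prod_{v\in V(\Gamma)}H_v\cdot\frac{\prod_{e'}r_{e'}}{\prod_eN_e}.
\]
Here $H_v$ is the local Hurwitz number with all preimages labeled, and $\Aut\Theta$ may permute unlabeled ends. By (H2), $w(\Theta)$ is the weighted number of zero-dimensional strata of $\Hbar_\fh$ of type $\Theta$.

\begin{definition}\label{def:trop}
Stabilizing the source with its $n$ marks, and the target with the ends in $M$, gives a map
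\[
\Fs\times\Ft:\mathcal H^\trop_\fh\to\mathcal M^\trop_{g,n}\times\mathcal M^\trop_{0,M}.
\]
Let $Q_\Theta$ be its matrix on $\sigma_\Theta$ in integral coordinates. The \emph{tropical Tevelev degree} $\Tev^\trop_{\fh,M}$ is the sum of $|\Aut\overline\Gamma|\,w(\Theta)\,|\det Q_\Theta|$ over the preimages of a general point $(\overline\Gamma,\overline T)$.
\end{definition}

In \cite{CD,Da} the $k$ simple branch points are unlabeled, which divides the degree by $k!$.

\begin{proof}[Proof of Theorem \ref{thm:corr}]
As in \cite{CMR,CD}, we compare local degrees at zero-dimensional strata. The sum in Definition \ref{def:trop} is locally constant away from finitely many rational hyperplanes. We may therefore assume that $\overline\Gamma$ and $\overline T$ lie in maximal cones and that their edge lengths $l_i$ are linearly independent over $\Q$. Let $o$ be the corresponding zero-dimensional stratum of $\Mbar_{g,n}\times\Mbar_{0,M}$. The smoothing parameters $u_i$ are coordinates at $o$.

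Let $\mathbb K$ be the field of Hahn series over $\C$ with real exponents, which is complete and algebraically closed. Choose a $\mathbb K$-point of the chart at $o$ at which $u_i$ has valuation $l_i$. Distinct monomials in the $u_i$ have distinct valuations, so this is a geometric generic point. Its fiber under $\fs\times\ft$ thus consists of $\Tev_{\fh,M}$ reduced points.

By properness, each of them specializes to a point $f$ of $\Hbar_\fh$ together with an isomorphism from the image of $f$ to $o$. A node of the stabilized source or target comes from a chain of nodes. By (H1), each $u_i$ therefore pulls back to a unit times a monomial in the $\zeta_e$, and the exponent matrix is $Q_\Theta$. Because the $l_i$ are independent, $f$ is a zero-dimensional stratum and $Q_\Theta$ is invertible.

Conversely, fix such an $f$ and such an isomorphism. After multiplying the $\zeta_e$ by suitable units, the map on charts is monomial. It has $|\det Q_\Theta|$ solutions specializing to $f$ if $Q_\Theta^{-1}l$ has positive entries, and none otherwise. The isomorphisms with $o$ are the isomorphisms of dual graphs. Those for which $Q_\Theta^{-1}l$ is positive correspond to a point of $\sigma_\Theta$ together with an isometry from its image to $(\overline\Gamma,\overline T)$. Each preimage of $(\overline\Gamma,\overline T)$ has $|\Aut\overline\Gamma|$ such isometries. Summing over $f$, weighted by inverse orders of automorphism groups, gives the sum in Definition \ref{def:trop}.
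\end{proof}

\section{Computation of tropical Tevelev degrees: proof of Theorems \ref{thm:main} and \ref{thm:class}}

Theorem \ref{thm:main} follows from Theorem \ref{thm:class}, by Theorem \ref{thm:corr}, equation \eqref{eq:deftau} and Lemma \ref{lem:cl}(1). So it remains to prove
\begin{equation}\label{eq:goal}
\sum_\nu\tau_\fh\,a^\nu=(-1)^k\cl(\Phi).
\end{equation}
We begin with two examples. Section \ref{sec:rays} expresses $\tau_\fh$ through covers with a loose end, Section \ref{sec:loose} counts these covers, and Section \ref{sec:exclude} shows that only the leading term of that count matters. The case $n=0$ is treated in Section \ref{sec:n0}.

\subsection{Examples in low genera}
Let $H_g$ be the series $\sum a^\eta/|\Aut f|$ over the connected genus $g$ covers $f$ that are unramified outside fixed points $(q_b)_{b\in B}$, where $\eta$ is the collection of profiles of $f$.

\subsubsection{The case $g=0$, $n=3$}
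Here $K=\emptyset$, and the left side of Theorem \ref{thm:main} is $\partial_1\partial_2\partial_3H_0$. So this case alone contains the genus zero Hurwitz numbers with arbitrary profiles. Take $B=\{1,2,3\}$, $b_j=j$ and $e_j=1$. In weight zero $\Phi_\emptyset=\Phi_{\{b\}}=-\frac12$, and the right side is $-\frac12+\frac32=1$. It counts the identity map.

\subsubsection{The case $g=1$, $n=1$}
Take $d=4$ and $B=\{1,2,3,4\}$, with all profiles $(3,1)$ and with the triple point over $q_1$ marked. By \eqref{eq:Phiy}, the right side of Theorem \ref{thm:main} is $-\frac12\sum_{I\subseteq B}(-1)^{|I|}\Phi_I^\infty$. We need the coefficient of $a_{2,3}a_{3,3}a_{4,3}$ at $a_{b,1}=1$. By \eqref{eq:P1}, the alternating sum over the element $1$ replaces $\partial_1\xi_I$ by $y^2-[z^{-1}]x_\emptyset$, and the sums over the other three elements act as derivatives. With $y=z+z^{-1}$ and $\xi=\log z$, we get
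\[
\frac12\,\frac{\partial^3}{\partial\epsilon^3}\Big|_{\epsilon=0}\Res\,(y^2-1)\frac{\xi''-2\epsilon}{\xi'-2\epsilon y}
=16\Res\frac{y^4}{(\xi')^3}=16\CT_\infty(z^2-z^{-2})^4=96 .
\]
This is $3!$ times the known number $16$ of such pencils; see \cite{FMNP,Li}.

\subsection{Reduction to rays}\label{sec:rays}
An \emph{$I$-piece} is a possibly disconnected or empty cover of $\bP^1$ that is unramified outside $(q_b)_{b\in I}$ and one more point $\infty$. A \emph{cover with a loose end} of index $r$ on the side $I$ consists of:
\begin{itemize}
\item an $I$-piece and an $I^c$-piece;
\item a point of index $r$ over $\infty$ in the $I$-piece;
\item an index-preserving bijection between the remaining points over $\infty$ of the two pieces.
\end{itemize}
Gluing along the bijection gives a nodal curve. Summing over the cases where this curve is connected of arithmetic genus $g$, put
\[
v^{(g)}_{I,r}=r\sum\frac{\prod_{\text{nodes }e'}r_{e'}}{|\Aut|}\,a^\eta,\qquad
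x_I^{(g)}(z)=\sum_{r\ge1}\big(v^{(g)}_{I,r}z^r+v^{(g)}_{I^c,r}z^{-r}\big).
\]
If the pieces have degrees $d$ and $d-r$, then $a^\eta$ has weight $2d-r+2g-1$ by the Riemann--Hurwitz formula. So $x_I^{(g)}\in R_0[z^{\pm1}][[a]]$, and the $x_I^{(0)}$ satisfy (S1). When $|I|\le1$, each component of an $I$-piece has a single point over $\infty$. Hence
\begin{equation}\label{eq:small}
v^{(g)}_{\emptyset,r}=\delta_{g,0}\delta_{r,1},\qquad v^{(g)}_{\{b\},r}=\delta_{g,0}\,a_{b,r},\qquad v^{(g)}_{B\setminus\{b\},r}=r\,\frac{\partial H_g}{\partial a_{b,r}} .
\end{equation}
In particular the $x_I^{(0)}$ satisfy (S2).

\begin{proposition}\label{prop:rays}
For $n\ge1$, define a symmetric function by
\[
\Omega_I=\sum_{r\ne0}r^{-k-1}\,[z^r]\,\partial_1x_I^{(0)}\cdot[z^{-r}]\,\partial_2\cdots\partial_nx_I^{(g)} .
\]
Then $\sum_\nu\tau_\fh\,a^\nu=-24^gg!\,\cl(\Omega)$.
\end{proposition}

\begin{proof}
By the Witten--Kontsevich theorem \cite{Ko}, $\int_{\Mbar_{g,n}}\psi_1^k=1/(24^gg!)$. So $\tau_\fh=24^gg!\,\br_*\fs^*\psi_1^k$. On the finite \'etale cover of $\Hbar_\fh$ where all preimages of the $q_b$ are labeled, the source is a stable pointed curve. We may therefore pull back the formula of Lemma \ref{lem:psi}. Put
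\[
C_I=\sum_{r\ge1}r^{-k-1}\,\partial_1v^{(0)}_{I,r}\cdot\partial_2\cdots\partial_nv^{(g)}_{I^c,r},
\]
so that $\Omega_I=C_I+(-1)^{k+1}C_{I^c}$.

By (H3), the term $\psi_1^k$ contributes $e_1^{-k}(\partial_1\cdots\partial_nH_g)\,\psi_{b_1}^k$ to $\sum_\nu a^\nu\br_*\fs^*\psi_1^k$. By \eqref{eq:small}, this is $\sum_bC_{\{b\}}\psi_b^k$.

The other terms are supported on boundary divisors of $\Hbar_\fh$. They are indexed by a cover $f$ of a one-nodal target and a node of its source that cuts off a genus zero subcurve containing $p_1$ and no other $p_j$. Let $r$ be the index of this node, and let its branch on that subcurve lie over the side $I$. By (H1) and (H2), the divisor where the node persists contributes $r^{-1}\prod_{e'}r_{e'}/|\Aut f|$ to the degree over $\Delta_I$. By (H3), the cotangent classes contribute a further factor $r^{1-k}$ relative to $E_I$.

Cutting the node gives two covers with a loose end of index $r$. The first has genus $0$, carries $p_1$, and has its loose end on the side $I$. The second has genus $g$, carries the other marks, and has its loose end on the side $I^c$. This construction is reversible, so the total coefficient of $-E_I$ is
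\[
\sum_{r\geq1}r^{-k}\cdot r\cdot\frac{\partial_1v^{(0)}_{I,r}}r\cdot\frac{\partial_2\cdots\partial_nv^{(g)}_{I^c,r}}r=C_I .
\]
Finally, $C_\emptyset=C_B=C_{B\setminus\{b\}}=0$ by \eqref{eq:small}, since $g>0$ or $n\ge3$. As $E_{I^c}=(-1)^{k+1}E_I$, we conclude that $\sum_bC_{\{b\}}\psi_b^k-\sum_IC_IE_I=-\cl(\Omega)$.
\end{proof}

\subsection{Counting covers with a loose end}\label{sec:loose}
Consider a polynomial in $r$ whose coefficients are functions of $I$. We call it \emph{controlled} if the coefficient of $r^i$ has degree at most $i$ in $I$, for every $i$. Sums and products of controlled polynomials are controlled.

\begin{proposition}\label{prop:loose}
The series $x_I=x_I^{(0)}$ satisfy (S1)--(S3). For each $g$ there is a controlled polynomial $G_{g,I}(r)$ with coefficients in $R_0((y^{-1}))[[a]]$ such that, for all integers $r\ne0$,
\begin{equation}\label{eq:loose}
[z^{-r}]\,x_I^{(g)}=-\frac1r\Res z_I^r\,G_{g,I}(r).
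\end{equation}
It has degree at most $3g$ in $r$, and its coefficient of $r^{3g}$ is $(\xi_I'')^g/(24^gg!)$.
\end{proposition}

The proof uses symmetric functions, for which we follow \cite{Ma}.

\subsubsection{Characters}
Let $\hbar$ be a variable, and write $\mathsf p_r$ for the power sums. For a partition $\lambda$ set
\[
w_\lambda=\hbar^{-|\lambda|}\frac{\dim\lambda}{|\lambda|!},\qquad U_b(\lambda)=w_\lambda^{-1}\,s_\lambda\big|_{\mathsf p_r=a_{b,r}/\hbar},\qquad U_I=\prod_{b\in I}U_b .
\]
Thus $U_b(\lambda)$ is the eigenvalue on the representation $\lambda$ of $S_d$ of the central element in which a permutation of cycle type $\eta$ has coefficient $\hbar^{d-\ell(\eta)}\prod_{r\in\eta}a_{b,r}$.

By Frobenius' formula for Hurwitz numbers, $V_I=\sum_\lambda w_\lambda U_I(\lambda)s_\lambda$ is the generating series of $I$-pieces. The $\mathsf p_r$ record the profile over $\infty$, and the exponent of $\hbar$ is minus the Euler characteristic of the piece with that fiber removed. In the Hall inner product, the squared norm of a monomial in the $\mathsf p_r$ is the number of index-preserving bijections times the product of the indices. So this product glues pieces with the weights of Section \ref{sec:rays}. Separating the component that carries the loose end, we find
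\[
(V_I,\mathsf p_rV_{I^c})=Z\sum_g\hbar^{2g-1}v^{(g)}_{I,r},\qquad Z=(V_I,V_{I^c})=\sum_\mu w_\mu^2U_B(\mu).
\]
In each weight, sums over partitions are read as Laurent series in the $a_{b,1}$.

For a function $F$ on partitions, put $\bE F=Z^{-1}\sum_\mu w_\mu^2U_B(\mu)F(\mu)$. Note that $\bE$ does not depend on $I$. If $F$ takes invertible values, put
\[
\mathsf B_rF(\mu)=\hbar\sum_\lambda(-1)^{\mathrm{ht}}\,\frac{w_\lambda F(\lambda)}{w_\mu F(\mu)} .
\]
Here $\lambda$ is obtained from $\mu$ by removing a border strip of size $r$ if $r>0$, or by adding one of size $-r$ if $r<0$, and $\mathrm{ht}$ is the height of the strip. The Murnaghan--Nakayama rule gives, for all $r\ne0$,
\begin{equation}\label{eq:MN}
\sum_g\hbar^{2g}\,[z^{-r}]\,x_I^{(g)}=\bE\,\mathsf B_rU_I .
\end{equation}

\subsubsection{Border strips}
Let $c(\square)$ be the content of a box. For $j\ge0$ put $t_j(\mu)=\hbar^2\sum_{\square\in\mu}(\hbar c(\square))^j$. We also treat $t=(t_0,t_1,\dots)$ as variables. Define
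\begin{align*}
\gamma&=-\sum_{i\ge1,\,j\ge0}\frac1i\binom{2i+j-1}j\hbar^{2i-2}\,t_j\,y^{-2i-j},\\
\Sigma_r&=\frac{\sinh(r\hbar\partial_y/2)}{\sinh(\hbar\partial_y/2)}=r+\frac{r^3-r}{24}\hbar^2\partial_y^2+\cdots .
\end{align*}
At $t=t(\mu)$ we have $e^\gamma=\prod_{\square\in\mu}\big(1-\hbar^2(y-\hbar c(\square))^{-2}\big)$. For $r>0$, the operator $\Sigma_r$ is the sum of the shifts of $y$ by $i\hbar$, for $i=-\frac{r-1}2,\dots,\frac{r-1}2$. Also $\Sigma_{-r}=-\Sigma_r$. The next lemma is a variant of Frobenius' residue formula for the character of a cycle.

\begin{lemma}\label{lem:strip}
Let $A\in R_0$ be a monomial, and let $L\in R_0[\hbar^2,t][[a]]$ have no term of weight zero. Put $F(\mu)=A^{|\mu|}\exp\big(\hbar^{-2}L(t(\mu))\big)$ and
\begin{equation}\label{eq:Y}
Y=(\Sigma_r-r)\log y+\Sigma_r\gamma+\hbar^{-2}\Big(L\big((t_j-\hbar^2\Sigma_ry^j)_j\big)-L(t)\Big).
\end{equation}
Then $\mathsf B_rF(\mu)$ is the value at $t=t(\mu)$ of
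\[
-\frac1r\Res\,(y/A)^re^Y\ \in\ R_0[\hbar^2,t][[a]].
\]
\end{lemma}

\begin{proof}
The series $Y$ lies in $R_0[\hbar^2,t]((y^{-1}))[[a]]$ and is $O(y^{-2})$ in weight zero. So $e^Y$ is defined in the same ring.

Choose $\rho\ge\ell(\mu)+|r|$, and put $l_i=\mu_i+\rho-i$ for $i\le\rho$. Then $\dim\mu/|\mu|!=\prod_{i<j}(l_i-l_j)/\prod_il_i!$. A border strip corresponds to replacing one $l_i$ by $l_i-r$. Consider the rational function
\[
\varphi_r=\hbar^r\,\frac{\Gamma(u+1)}{\Gamma(u-r+1)}\prod_{j=1}^\rho\frac{u-r-l_j}{u-l_j}.
\]
Its poles are among the $l_i$: for $r<0$, the poles of the Gamma quotient cancel because $0,\dots,-r-1$ occur among the $l_j$. Its residue at $l_i$ is $-r(-1)^{\mathrm{ht}}w_\lambda/w_\mu$ if the replacement gives a partition $\lambda$, and is zero otherwise.

Now use the variable $y=\hbar(u-\rho-\frac{r-1}2)$. Telescoping along the rows of $\mu$ gives $\varphi_1=ye^\gamma$. For $r>0$, the function $\varphi_r(y)$ is the product of the $r$ shifts of $\varphi_1$ that occur in $\Sigma_r$, and $\varphi_{-r}(y)=1/\varphi_r(y)$. Hence $\log(\varphi_r/y^r)$ is the sum of the first two terms of \eqref{eq:Y}.

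At $u=l_i$, the contents of the strip are $|r|$ consecutive integers centered at $y/\hbar$. So $t_j(\lambda)=t_j(\mu)-\hbar^2\Sigma_ry^j$ there. Therefore $F(\lambda)/F(\mu)$ is $A^{-r}$ times the exponential of the third term of \eqref{eq:Y}, which is coefficientwise a polynomial in $y$. It remains to note that the sum of the finite residues in $u$ is $\hbar^{-1}\Res$.
\end{proof}

The next two lemmas are forms of the approximate factorization of characters; compare \cite{Sn}.

\begin{lemma}\label{lem:logU}
There is $L_b\in R_0[\hbar^2,t][[a]]$, with no term of weight zero, such that $U_b(\mu)=a_{b,1}^{|\mu|}\exp\big(\hbar^{-2}L_b(t(\mu))\big)$ for all $\mu$.
\end{lemma}

\begin{proof}
The claim holds in weight zero. Suppose that it holds below weight $W$. The Murnaghan--Nakayama rule for $r\,\partial s_\mu/\partial\mathsf p_r$ reads
\[
r\,\frac{\partial}{\partial a_{b,r}}\big(\hbar^2\log U_b\big)=\mathsf B_rU_b .
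\]
By Lemma \ref{lem:strip}, the coefficients of the right side below weight $W$ are polynomials in $\hbar^2$ and $t$. For $r\ge2$ the derivative lowers the weight, and every monomial of weight $W$ in $\log U_b$ contains some $a_{b,r}$ with $r\ge2$. So the coefficients of $\hbar^2\log U_b$ in weight $W$ are such polynomials too.
\end{proof}

\begin{lemma}\label{lem:E}
There are $\bar t_j\in R_0[[a]]$, and differential operators $\mathcal D_s$ in the variables $t$, of order at most $2s$ and with constant coefficients in $R_0[[a]]$, such that for every polynomial $F(t)$
\[
\bE F=\Big(1+\sum_{s\ge1}\hbar^{2s}\mathcal D_s\Big)F\ \Big|_{t=\bar t}.
\]
\end{lemma}

\begin{proof}
We use the Jucys--Murphy elements $X_i=\sum_{i'<i}(i'\,i)$, as in \cite{GH}. A symmetric function of them acts on the representation $\mu$ by its value on the contents. Take new variables $\sigma_j$, and put $\theta(X)=\exp\sum_j\sigma_j(\hbar X)^j$. Then
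\[
Z(\sigma)=\sum_\mu w_\mu^2U_B(\mu)\exp\Big(\hbar^{-2}\sum_j\sigma_jt_j(\mu)\Big)
\]
is the sum over $d$ of $\hbar^{-2d}/d!$ times the coefficient of the identity in the product of $\prod_{i\le d}\theta(X_i)$ with the central elements defining the $U_b$.

Thus $Z(\sigma)$ counts factorizations of the identity into one permutation for each $b$ and, for each $i$, a word in the transpositions $(i'\,i)$ with $i'<i$. Factors supported on different orbits commute, but their letters can be interleaved only within one word, and each word lies in a single orbit. So a factorization is the same as a choice of a transitive one on each orbit, and the weights multiply. By the exponential formula, $\log Z(\sigma)$ counts the transitive factorizations. By the Riemann--Hurwitz formula, it equals $\sum_{h\ge0}\hbar^{2h-2}Z_h(\sigma)$, where the $Z_h$ are power series in $\sigma$ with coefficients in $R_0[[a]]$.

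To compute $\bE F$, substitute $\sigma_j=\hbar^2\partial/\partial t_j$ in $Z(\sigma)/Z(0)$, apply the result to $F$, and set $t=0$. The part of $Z_h$ of degree $i\ge1$ contributes to the exponent an operator of order $i$ times $\hbar^{2(h+i-1)}$. The exponential of the term $(h,i)=(0,1)$ is a translation, which defines $\bar t$. All other terms satisfy $i\le2(h+i-1)$.
\end{proof}

\subsubsection{Proof of Proposition \ref{prop:loose}}
Apply Lemma \ref{lem:strip} to $U_I$, with $A=A_I$ and $L=\sum_{b\in I}L_b$, and write $Y=\sum_s\hbar^{2s}Y_s$. Then $(y/A_I)^re^{Y_0}=\tilde z_I^{\,r}$, where
\begin{equation}\label{eq:ztilde}
\tilde z_I=y\exp\Big(-\sum_j(j+1)t_jy^{-j-2}\Big)\cdot\prod_{b\in I}a_{b,1}^{-1}\exp\Big(-\sum_j\frac{\partial L_b}{\partial t_j}\Big|_{\hbar=0}y^j\Big).
\end{equation}

The coefficient of $\hbar^{2s}$ in $\Sigma_r$ is $\partial_y^{2s}$ times an odd polynomial of degree $2s+1$ in $r$. So each $Y_s$ is a polynomial in $r$ that is divisible by $r$. It has degree at most one in $I$. Hence $Y_s$ and all its derivatives in $t$ are controlled.

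In the Taylor expansion of the third term of \eqref{eq:Y}, the part of order $q$ contains $\hbar^{2q-2}$ and $q$ factors $\Sigma_ry^j$. Its contribution to $Y_s$ has degree at most $2s+2-q$ in $r$. It follows that
\[
\deg_rY_s\le2s+1,\qquad[r^3]\,Y_1=\tfrac1{24}(\log\tilde z_I)'' .
\]

Let $z_I$ be the value of $\tilde z_I$ at $\bar t$, and define
\[
\sum_g\hbar^{2g}G_{g,I}(r)=e^{-Y_0}\Big(1+\sum_{s\ge1}\hbar^{2s}\mathcal D_s\Big)e^Y\ \Big|_{t=\bar t}.
\]
Then \eqref{eq:loose} holds by \eqref{eq:MN} and Lemma \ref{lem:E}. Each $G_{g,I}$ is a sum of products of derivatives of the $Y_s$, with coefficients independent of $I$, so it is controlled. A factor $\hbar^{2s}Y_s$ with $s\ge1$ has degree at most $2s+1\le3s$ in $r$, with equality only for $s=1$. The operator $\hbar^{2s}\mathcal D_s$ brings down at most $2s<3s$ derivatives of $Y_0$. Hence $\deg_rG_{g,I}\le3g$, and the coefficient of $r^{3g}$ comes from $Y_1^g/g!$ alone.

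It remains to identify $z_I$ with the inverse of $x_I^{(0)}$. The coefficient of $z^{-r}$ in the inverse series of $z_I$ is $\Res y\,z_I^{r-1}z_I'$. For $r\ne0$ this is $-\frac1r\Res z_I^r$, which agrees with \eqref{eq:loose} because $G_{0,I}=1$. For $r=0$ it vanishes by \eqref{eq:ztilde}. So the inverse is $x_I^{(0)}$, and the product form of \eqref{eq:ztilde} gives (S3). \qed

\subsection{Excluding further terms}\label{sec:exclude}
Assume $n\ge1$. The series $\partial_1x_I$ has no constant term, so we may let $D^{-1}$ act on it by $z^r\mapsto z^r/r$. For $s\ge0$ put
\[
W_{s,I}(y)=(D^{-s}\partial_1x_I)\big(z_I(y)\big).
\]

\begin{lemma}\label{lem:W}
For $s\ge1$, the function $I\mapsto W_{s,I}$ has degree at most $s$.
\end{lemma}

\begin{proof}
Let $\mathcal F_s$ be the space of functions of $I$, with values in $R_0((y^{-1}))[[a]]$, that have degree at most $s$ and whose part with negative powers of $y$ has degree at most $s-1$. Then $\mathcal F_s\mathcal F_{s'}\subseteq\mathcal F_{s+s'}$. By \eqref{eq:ztilde}, both $\xi_I'$ and $\partial_1\xi_I$ lie in $\mathcal F_1$.

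We show by induction that $W_{s,I}\in\mathcal F_s$. We have $W_{s,I}'=W_{s-1,I}\,\xi_I'$, and for $s=1$ this is $-\partial_1\xi_I$ by \eqref{eq:chain}. So $W_{s,I}'\in\mathcal F_s$. Write $W_{s,I}=c_I+\widetilde W_I$, where $c_I$ is the coefficient of $y^0$. Then $\widetilde W_I\in\mathcal F_s$. Since $D^{-s}\partial_1x_I$ has no constant term, $\Res W_{s,I}\,\xi_I'=0$. As $\Res\xi_I'=1$, this gives $c_I=-\Res\widetilde W_I\,\xi_I'$. The residue of an element of $\mathcal F_{s+1}$ has degree at most $s$, which completes the induction.
\end{proof}

\begin{proof}[Proof of \eqref{eq:goal} for $n\ge1$]
Apply $\partial_2\cdots\partial_n$ to \eqref{eq:loose}, using $\partial_j(z_I^rG)=z_I^r(r\,\partial_j\xi_I\,G+\partial_jG)$. Since $3g+n-1=k+2$, we obtain
\[
[z^{-r}]\,\partial_2\cdots\partial_nx_I^{(g)}=-\frac1r\Res z_I^r\sum_{i=0}^{k+2}r^i\,T_{i,I},\qquad T_{k+2,I}=\frac{(\xi_I'')^g\prod_{j\ge2}\partial_j\xi_I}{24^gg!},
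\]
where $T_{i,I}$ has degree at most $i$ in $I$. Substitute this in the definition of $\Omega_I$. The sum over $r$ is finite in each weight, and it gives
\[
\Omega_I=-\sum_{s=0}^{k+2}\Res W_{s,I}\,T_{k+2-s,I} .
\]
By Lemma \ref{lem:W}, the terms with $s\ge1$ have degree at most $k+2$ in $I$. In the term $s=0$ we have $W_{0,I}=-\partial_1\xi_I/\xi_I'$. Comparing with \eqref{eq:Phiy}, we see that
\[
F_I=24^gg!\,\Omega_I-(-1)^{k+1}\Phi_I^\infty
\]
has degree at most $k+2$. So does the symmetric function
\[
\tfrac12\big(F_I+(-1)^{k+1}F_{I^c}\big)=24^gg!\,\Omega_I-(-1)^{k+1}\Phi_I .
\]
Lemma \ref{lem:cl}(2) now gives $24^gg!\cl(\Omega)=(-1)^{k+1}\cl(\Phi)$, and Proposition \ref{prop:rays} yields \eqref{eq:goal}.
\end{proof}

\subsection{The unmarked case}\label{sec:n0}
Let $n=0$. Add to $B$ an element $o$ with unramified profile, and mark one point above it. This gives data $\hat\fh$ with one mark and with $k+1$ in place of $k$. We put a hat on the associated objects, and let $\pi$ forget $q_o$. A general point of $C$ is not over any $q_b$ for the general cover in each component of the fiber of $\fs$. Hence $\pi_*\tau_{\hat\fh}=\tau_\fh$.

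The string equation and the relation $\kappa_{k+1}=\pi^*\kappa_{k+1}+\psi_o^{k+1}$ give
\[
\pi_*\kappa_{k+1}=\pi_*\psi_o^{k+1}=\kappa_k,\qquad\pi_*\psi_b^{k+1}=\pi_*\hat E_{\{b,o\}}=\psi_b^k,\qquad\pi_*\hat E_{I\cup\{o\}}=-\pi_*\hat E_I=-E_I,
\]
the last for $2\le|I|\le|B|-2$. Therefore $\pi_*\cl(\hat\Phi)=\cl(I\mapsto\hat\Phi_I-\hat\Phi_{I\cup\{o\}})$.

Set $a_{o,r}=0$ for $r\geq2$. By \eqref{eq:P0}, $\hat x_{I\cup\{o\}}(z)=\hat x_I(a_{o,1}z)$. At $a_{o,1}=1$ both series equal $x_I$, and $\partial_1\hat x_{I\cup\{o\}}-\partial_1\hat x_I=Dx_I$. So $\hat\Phi_{I\cup\{o\}}-\hat\Phi_I=\Phi_I$. Pushing forward \eqref{eq:goal} for $\hat\fh$ gives \eqref{eq:goal} for $\fh$. This completes the proof of Theorems \ref{thm:main} and \ref{thm:class}. \qed

\section{Simple moving branch points: proof of Corollary \ref{cor:branch}}

In this section all $b_j$ lie in $M$, and $\eta_b=(2,1^{d-2})$ for $b\in K$. The profiles over $M$ are arbitrary.

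\subsection{Removing the moving points}

\begin{corollary}\label{cor:simple}
Let $x_I$, for $I\subseteq M$, be the spectral series of the set $M$, and let $a^\nu$ involve only the $\nu_b$ with $b\in M$. Then
\[
\frac{\Tev^\trop_{\fh,M}}{k!}=[a^\nu]\Big((m-2)\Psi_\emptyset-\sum_{b\in M}\Psi_{\{b\}}\Big),\qquad
\Psi_I=\left\langle\frac{(D^2x_I)^g\prod_j\partial_jx_I}{Dx_I}\right\rangle .
\]
\end{corollary}

\begin{proof}
For $b\in K$ set $a_{b,1}=1$, $a_{b,2}^2=0$ and $a_{b,r}=0$ for $r\ge3$. By \eqref{eq:P1}, $\xi_{I\cup J}=\xi_I-y\sum_{b\in J}a_{b,2}$ for $I\subseteq M$ and $J\subseteq K$. So only the denominator in \eqref{eq:Phiy} depends on $J$, and
\[
\sum_{J\subseteq K}(-1)^{k-|J|}\Phi^\infty_{I\cup J}=k!\prod_{b\in K}a_{b,2}\cdot(-1)^{k+1}\Res\frac{(\xi_I'')^g\prod_j\partial_j\xi_I}{(\xi_I')^{k+1}} .
\]
In the last factor we may set $a_{b,2}=0$ for $b\in K$. By \eqref{eq:chain}, it then equals $\Psi_I$ with $\CT_\infty$ in place of $\langle\,\cdot\,\rangle$. Passing to complements gives the same identity for $\CT_0$. Now apply Theorem \ref{thm:main}.
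\end{proof}

\subsection{The known cases}\label{sec:known}
Suppose that the unmarked points over $M$ are unramified. Then $\sum_je_j=2d+1-g$, and we need $\Psi_I$ only in weight zero. We may set all $a_{b,1}=1$, because the Riemann--Hurwitz formula determines $d$. By \eqref{eq:P1} and (S1), we have $x_I=z+z^{-1}$ and $\partial_jx_I=z^{\pm e_j}$ in weight zero, with the plus sign when $b_j\in I$. Put $\varepsilon_I=\sum_{b_j\in I}e_j$. For odd $N$ we have $\langle z^N/(z-z^{-1})\rangle=\frac12\operatorname{sgn}N$. Hence $\Psi_I=\sum_{i>d-\varepsilon_I}\binom gi-2^{g-1}$, and
\[
\frac{\Tev^\trop_{\fh,M}}{k!}=2^g-2\sum_{i>d}\binom gi-\sum_{b\in M}\ \sum_{d-\varepsilon_{\{b\}}<i\le d}\binom gi .
\]
These are the numbers computed in \cite{CPS,CL,Da}. For $d=g+1$ and $\varepsilon_{\{b\}}=1$ both sums vanish, and we recover the value $2^g$ of \cite{Te,CD}.

\subsection{Prescribed branch points}
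\begin{proof}[Proof of Corollary \ref{cor:branch}]
Take $M=\{1,\dots,n\}\sqcup M'$ with $|M'|=s$. Let $b_j=j$ and $e_j=1$, with unramified profiles over $1,\dots,n$ and simple ones over $M'$. Covers with any more special ramification form families of smaller dimension, so the required number is $\Tev_{\fh,M}/k!$.

Set $a_{j,r}=0$ for $r\ge2$. For $b\in M'$ set $a_{b,1}=1$, $a_{b,2}^2=0$ and $a_{b,r}=0$ for $r\ge3$. Put $A=\prod_ja_{j,1}$ and $\alpha=\sum_{b\in M'}a_{b,2}$. Define $w$ and $v$ by $w=\sqrt A\,e^{v^2/2}$ and $v=\alpha w$. We claim that the spectral series are given, in terms of a parameter $u$, by
\[
y=w(u+u^{-1}+v),\qquad z_\emptyset=wu\,e^{v/u},\qquad P_j=a_{j,1}^{-1},\qquad P_b=e^{-a_{b,2}y}\quad(b\in M').
\]
Indeed $y(u)=y(1/u)$ and $z_I(u)z_{I^c}(1/u)=w^2A^{-1}e^{-v^2}=1$, which gives (S1). Also $y=z_\emptyset+O(z_\emptyset^{-1})$, which together with \eqref{eq:P0} and \eqref{eq:P1} gives (S2). Condition (S3) holds by construction, and the claim follows from Lemma \ref{lem:unique}.

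Write $S=u-u^{-1}$. Differentiating at fixed $y$ and then setting $a_{j,1}=1$, we find
\[
\xi_\emptyset'=\frac{1-v/u}{wS},\qquad-\xi_\emptyset''=\frac{u+u^{-1}-2v}{w^2S^3},\qquad-\partial_j\xi_\emptyset=\frac1{uS},\qquad dy=wS\,\frac{du}u .
\]
The substitution $z=z_I(u)$ preserves residues at $0$ and at $\infty$. Taking constant terms in $u$, we therefore get
\[
\Psi_\emptyset=w^{g+n-1}\left\langle\frac{(u+u^{-1}-2v)^g}{u^n\,S\,(1-v/u)^{k+1}}\right\rangle .
\]
For $I=\{j\}$, the factor $-\partial_j\xi$ increases by $1$, which multiplies the function in the brackets by $u^2$. For $I=\{b\}$ with $b\in M'$, the factor $\xi'$ decreases by $a_{b,2}$, which multiplies it by $1+(k+1)a_{b,2}wS/(1-v/u)$. The combination in Corollary \ref{cor:simple} thus multiplies it by
\[
-2-nuS-\frac{(k+1)vS}{1-v/u}.
\]
The coefficient of $\prod_{b\in M'}a_{b,2}$ in a series in $\alpha$ is $s!\,[\alpha^s]$. Since $\alpha=ve^{-v^2/2}$, Lagrange inversion gives $[\alpha^s]F=[v^s]\,(1-v^2)e^{sv^2/2}F$. Also $w^{g+n-1}e^{sv^2/2}=e^{dv^2}$. Renaming $u$ as $z$ yields the first formula.

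If $n\ge g+2$, the function in the brackets of that formula is $O(z^{-1})$ at infinity. Its bracket is then $-\frac12$ times the sum of its residues against $dz/z$ at $z=\pm1$. These residues are $2^g(1-v)^{g-k-1}$ and $(-1)^{n+g+1}2^g(1+v)^{g-k-1}$. They contribute equally to the coefficient of $v^s$, because $n+g+1+s$ is even. Since $k+1-g=2g-2+n$, the second formula follows.
\end{proof}

\begin{thebibliography}{FMNP}

\bibitem[ACV]{ACV} D. Abramovich, A. Corti and A. Vistoli, \emph{Twisted bundles and admissible covers}, Comm. Algebra 31 (2003).

\bibitem[BDKS]{BDKS} B. Bychkov, P. Dunin-Barkowski, M. Kazarian and S. Shadrin, \emph{Explicit closed algebraic formulas for Orlov--Scherbin $n$-point functions}, J. \'Ec. polytech. Math. 9 (2022).

\bibitem[CD]{CD} R. Cavalieri and E. Dawson, \emph{Tropical Tevelev degrees}, arXiv:2407.20025.

\bibitem[CMR]{CMR} R. Cavalieri, H. Markwig and D. Ranganathan, \emph{Tropicalizing the space of admissible covers}, Math. Ann. 364 (2016).

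\bibitem[CL]{CL} A. Cela and C. Lian, \emph{Generalized Tevelev degrees of $\bP^1$}, arXiv:2111.05880.

\bibitem[CPS]{CPS} A. Cela, R. Pandharipande and J. Schmitt, \emph{Tevelev degrees and Hurwitz moduli spaces}, arXiv:2103.14055.

\bibitem[Ch]{Ch} A. Chiodo, \emph{Towards an enumerative geometry of the moduli space of twisted curves and $r$th roots}, Compos. Math. 144 (2008).

\bibitem[Da]{Da} E. Dawson, \emph{Generalizations of tropical Tevelev degrees}, arXiv:2601.21973.

\bibitem[FP]{FP} C. Faber and R. Pandharipande, \emph{Relative maps and tautological classes}, J. Eur. Math. Soc. 7 (2005).

\bibitem[FL]{FL} G. Farkas and C. Lian, \emph{Linear series on general curves with prescribed incidence conditions}, arXiv:2105.09340.

\bibitem[FMNP]{FMNP} G. Farkas, R. Moschetti, J. C. Naranjo and G. P. Pirola, \emph{Alternating Catalan numbers and curves with triple ramification}, arXiv:1906.10406.

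\bibitem[GH]{GH} M. Guay-Paquet and J. Harnad, \emph{2D Toda $\tau$-functions as combinatorial generating functions}, Lett. Math. Phys. 105 (2015).

\bibitem[HM]{HM} J. Harris and D. Mumford, \emph{On the Kodaira dimension of the moduli space of curves}, Invent. Math. 67 (1982).

\bibitem[KSW]{KSW} V. Kazakov, M. Staudacher and T. Wynter, \emph{Character expansion methods for matrix models of dually weighted graphs}, Comm. Math. Phys. 177 (1996).

\bibitem[Ke]{Ke} S. Keel, \emph{Intersection theory of moduli space of stable $n$-pointed curves of genus zero}, Trans. Amer. Math. Soc. 330 (1992).

\bibitem[Ko]{Ko} M. Kontsevich, \emph{Intersection theory on the moduli space of curves and the matrix Airy function}, Comm. Math. Phys. 147 (1992).

\bibitem[Kr]{Kr} I. Krichever, \emph{The $\tau$-function of the universal Whitham hierarchy, matrix models and topological field theories}, Comm. Pure Appl. Math. 47 (1994).

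\bibitem[Li]{Li} C. Lian, \emph{Enumerating pencils with moving ramification on curves}, arXiv:1907.09087.

\bibitem[Ma]{Ma} I. G. Macdonald, \emph{Symmetric functions and Hall polynomials}, 2nd ed., Oxford University Press, 1995.

\bibitem[Mu]{Mu} M. Mueller, \emph{Reverse Hurwitz counts of genus $1$ curves}, arXiv:2509.11280.

\bibitem[NSS]{NSS} D. Nesterov, M. Schimpf and J. Schmitt, \emph{Admissible covers and stable maps}, arXiv:2505.03487.

\bibitem[Sn]{Sn} P. \'Sniady, \emph{Gaussian fluctuations of characters of symmetric groups and of Young diagrams}, Probab. Theory Related Fields 136 (2006).

\bibitem[Te]{Te} J. Tevelev, \emph{Scattering amplitudes of stable curves}, arXiv:2007.03831.

\end{thebibliography}

\end{document}
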